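\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm, amsmath, amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\E}{\mathbb E}
\newcommand{\prob}{\mathbb P}
\newcommand{\dir}{\mathcal E}
\newcommand{\kk}{\mathbf k}
\newcommand{\W}{\mathcal W}
\newcommand{\A}{\mathcal A}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\tmix}{t_{\mathrm{mix}}}

\begin{document}

\title{A polynomial mixing bound for flips \\ in random dissections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the flip walk on the $k$-angulations of a convex polygon mixes in $O(n^{5/2}\log^{5/2} n)$ steps, where $n$ is the number of faces.
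For $k \ge 4$, the previous bound, due to Eppstein and Frishberg, was quasipolynomial.
We also give polynomial bounds for arbitrary prescribed face sizes and for weighted dissections, and we lower the exponent for non-crossing spanning trees from $8$ to $5/2$.
The proofs use a coding of the dual tree by cyclic words.
\end{abstract}

\section{Introduction}

This paper bounds the mixing time of the flip walk on the $k$-angulations of a convex polygon, that is, its dissections into $k$-gons.
One step of the walk erases a uniformly chosen diagonal and redraws it in one of its $k-1$ possible positions, again chosen uniformly.
The case $k=3$ goes back to Aldous \cite{aldous}.
With $n$ denoting the number of faces, a first polynomial bound for that case was found in \cite{mrs}.
It was lowered to $O(n^5\log n)$ in \cite{mt}, to $O(n^3\log^3 n)$ in \cite{ef}, and to $n^2(\log n)^{O(1)}$ in \cite{afst}.
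For fixed $k\ge4$, however, Eppstein and Frishberg \cite{ef} obtained only a quasipolynomial bound, and to our knowledge it has remained open whether the walk mixes in polynomial time.
We show that it does.
Below, $\trel$ is the inverse of the spectral gap and $\tmix$ is the number of steps needed, from the worst initial state, to come within total variation distance $1/4$ of equilibrium.

\begin{theorem}\label{thmMain}
Fix $k\ge3$. As $n\to\infty$, the flip walk on $k$-angulations with $n$ faces satisfies
$$
\trel = O\big(n^{5/2}\log^{1/2} n\big)
\qquad\text{and}\qquad
\tmix = O\big(n^{5/2}\log^{5/2} n\big).
$$
\end{theorem}

For $k=3$ this is weaker than the bound of \cite{afst}, and we do not claim that the exponent $5/2$ is optimal.
Polynomial mixing does not require the faces to have equal or bounded sizes.
In general, a flip erases a diagonal and redraws it so that the multiset of face sizes is preserved.

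\begin{theorem}\label{thmType}
For any prescribed sizes of $n\ge2$ faces, the flip walk on the dissections of an $N$-gon with these face sizes satisfies $\trel\le 16Nn^2$ and $\tmix=O(N^2n^2)$, with an absolute implied constant.
\end{theorem}

Two other chains can be treated in the same way.
The \emph{exchange walk} on the non-crossing spanning trees of $n+1$ points in convex position removes a uniformly chosen edge and adds a uniformly chosen edge among those that restore such a tree.
Its mixing time was shown to be $O(n^8\log n)$ in \cite{ncst}.

\begin{theorem}\label{thmTrees}
The exchange walk satisfies $\tmix=O(n^{5/2}\log^{5/2}n)$.
\end{theorem}

Next, give each dissection $d$ of an $N$-gon the weight $\lambda^{|d|}$, where $|d|$ is its number of diagonals.
Weighted dissections are the subject of \cite{bss}, and $\lambda=1$ gives the uniform dissections of \cite{ck,rr}.
The \emph{Glauber dynamics} picks one of the $N(N-3)/2$ diagonals of the polygon uniformly and resamples its presence given the rest.

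\begin{theorem}\label{thmGlauber}
For every fixed $\lambda>0$, the Glauber dynamics satisfies $\tmix=O(N^{7/2}\log^{5/2}N)$.
That is, $O(N^{3/2}\log^{5/2}N)$ updates per diagonal suffice.
\end{theorem}

We code dual trees by cyclic words.
This coding is related to the observation that Rivera-Lopez and Rizzolo \cite{rr} used to study the maximum degree of a random dissection, and that was made for triangulations in \cite{dfhns}: the edges at a vertex of the polygon form the path between two consecutive leaves of the dual tree.
Once an edge is marked, the descending parts of these paths determine the dissection, and the faces can be distributed among these parts freely.
The chain that moves one face to a random new place is therefore easy to analyze.
Such a move can be carried out by flips along one spine of the tree, and the decomposition into spinal subtrees, a tool that also appears in \cite{rr}, shows that this spine is usually short.

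Several other ingredients come from earlier work.
Comparisons with chains on words appear in \cite{mt,ncst}, where neighboring steps of a lattice path are exchanged.
Our coding is a form of the cycle lemma \cite{dm}, and a related coding of dissections is given in \cite{ps}.
The splitting at a central face comes from \cite{mrs,ef}.
From \cite{afst} we take the ideas of paying only for the typical length of a path and of passing from variance to entropy on the partition by the central face.

In Section 2, we derive the four theorems from two variance estimates, which the later sections prove.
Section 3 codes dissections by words through their dual trees.
Section 4 describes the effect of moving one letter and bounds the length of the spine involved.
Section 5 combines this with coupling arguments to obtain the estimates.

\section{Dissections}

In this section, we reduce our mixing bounds to estimates on variances.
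We first fix notation.

\begin{defn}
Let $\mathcal P_N$ be a regular $N$-gon with vertices $v_1,\dots,v_N$ in clockwise order and sides $x_j=v_jv_{j+1}$, with indices taken modulo $N$.
A \emph{dissection} of $\mathcal P_N$ is a set $d$ of pairwise non-crossing diagonals.
Its \emph{edges} are these diagonals together with the sides, and the \emph{size} of a face is its number of edges.
A \emph{type} is a sequence $\kk=(k_1,\dots,k_n)$ of integers $k_i\ge3$ with $\sum_i(k_i-2)=N-2$.
A dissection has type $\kk$ if its faces have these sizes in some order.
\end{defn}

A dissection of type $\kk$ has $n-1$ diagonals, and its number of edges is
$$
m=N+n-1\le 2N .
$$
We write $\mu_\kk$ for the uniform measure on dissections of type $\kk$, and $\mu_{N,\lambda}$ for the probability measure on all dissections of $\mathcal P_N$ that is proportional to $\lambda^{|d|}$.

For a random set of diagonals $d$ with law $\mu$ and a real function $f$ on sets of diagonals, let
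$$
\dir(f)=\E\sum_{e\in d}\big(f(d)-f(d-e)\big)^2 ,
$$
where $d-e=d\setminus\{e\}$.
Let $\tau(\mu)$ and $\sigma(\mu)$ be the least non-negative constants such that, for all $f$,
$$
\Var f\le\tau(\mu)\,\dir(f)
\qquad\text{and}\qquad
\Ent f^2\le\sigma(\mu)\,\dir(f).
$$
Here $\Ent F=\E(F\log F)-\E F\log\E F$.
All of our theorems follow from the next lemma.

\begin{lemma}\label{mainLemma}
There is an absolute constant $M$ such that the following hold for every $f$:
\begin{enumerate}[label=(\roman*)]
\item under $\mu_\kk$, we have $\Var f\le16Nn\,\dir(f)$, and
\item under $\mu_\kk$ or $\mu_{N,\lambda}$, if $\A$ is a partition of the support into classes of probability at least $p$, then
$$
\Var\big(\E(f\mid\A)\big)\le MN^{3/2}\sqrt{\log(N/p)}\;\dir(f).
$$
\end{enumerate}
\end{lemma}

We will use three standard facts.
Let $P$ be a reversible transition matrix on a finite set, with non-negative eigenvalues and smallest stationary probability $\mu_*$.
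Then
\begin{equation}\label{gapMixing}
\tmix\le\lceil\trel\log(4/\mu_*)\rceil
\end{equation}
by \cite[Chapter 12]{lp}.
If $\Ent f^2\le\Lambda\langle f,f-Pf\rangle$ for all $f$, then
\begin{equation}\label{lsiMixing}
\tmix=O\big(\Lambda\log\log(16/\mu_*)\big)
\end{equation}
by \cite[Theorem 3.7 and Corollary 3.8]{dsc}.
Lastly, it follows from \cite[Theorem A.1]{dsc} that on a probability space whose atoms all have mass at least $p$, every function $G$ satisfies
\begin{equation}\label{entVar}
\Ent G^2\le\big(2+\log(1/p)\big)\Var G .
\end{equation}

The \emph{flip walk} of type $\kk$ chooses $e\in d$ uniformly and moves to a uniform dissection of type $\kk$ containing $d-e$.
Its transition matrix $P$ is symmetric.
Given a function $f$ on dissections of type $\kk$, extend it by letting $f(d-e)$ be its mean over those that contain $d-e$.
Then
\begin{equation}\label{flipForm}
\langle f,f-Pf\rangle=\frac{\dir(f)}{n-1},
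\qquad
\langle f,Pf\rangle=\frac1{n-1}\,\E\sum_{e\in d}f(d-e)^2\ge0 .
\end{equation}
Thus $\trel\le n\,\tau(\mu_\kk)$, and \eqref{lsiMixing} applies with $\Lambda=n\,\sigma(\mu_\kk)$.
For $k$-angulations, the lazy simple random walk on the flip graph has the same Dirichlet form up to the factor $(k-1)/(2k-4)$, so Theorem \ref{thmMain} holds for that convention too.

Part (ii) of the lemma will be applied recursively, by means of the following result.

\begin{prop}\label{splitting}
Let $\mu$ be $\mu_\kk$ or $\mu_{N,\lambda}$, and let $\A$ and $p$ be as in Lemma \ref{mainLemma}.
Suppose that on each class, $d$ is the union of a fixed set and of independent random sets, all drawn from disjoint collections of diagonals.
If the law $\nu$ of each of these random sets satisfies $\tau(\nu)\le\tau'$ and $\sigma(\nu)\le\sigma'$, then
$$
\tau(\mu)\le MN^{3/2}\sqrt{\log(N/p)}+\tau'
\qquad\text{and}\qquad
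\sigma(\mu)\le\big(2+\log(1/p)\big)\tau(\mu)+\sigma' .
$$
\end{prop}

\begin{proof}
Variance and entropy are subadditive on product spaces, so
$$
\E\Var(f\mid\A)\le\tau'\dir(f)
\qquad\text{and}\qquad
\E\Ent(f^2\mid\A)\le\sigma'\dir(f).
$$
The first claim follows from the law of total variance and Lemma \ref{mainLemma}(ii).
For the second, let $G=\E(f^2\mid\A)^{1/2}$, so that $\Ent f^2=\Ent G^2+\E\Ent(f^2\mid\A)$.
Since $\E G^2=\E f^2$ and $\E G\ge|\E f|$, we have $\Var G\le\Var f\le\tau(\mu)\dir(f)$.
Now apply \eqref{entVar} to $G$.
\end{proof}

Fix a point $o$ that lies on no diagonal and is so close to the center of $\mathcal P_N$ that no chord avoiding the center separates the two.
The \emph{central face} of a dissection is the face containing $o$.
The \emph{arc} of an edge of this face is the part of the boundary of $\mathcal P_N$ that the edge cuts off from $o$; the arc of a side is the side itself.
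These arcs partition the sides, and each contains at most $N/2$ of them.

\begin{proof}[Proof of Theorem \ref{thmMain}]
Let $\tau_n$ and $\sigma_n$ be the two constants for $k$-angulations with $n$ faces, with $\tau_0=\tau_1=\sigma_0=\sigma_1=0$.
Here $N=(k-2)n+2$.
For $n\ge2$, partition the $k$-angulations according to their central face.
Given this face, the $k$ regions behind its edges carry independent uniform $k$-angulations, with $n_1,\dots,n_k$ faces say.
We have $\sum_s n_s=n-1$.
The arc of the $s$th region has $(k-2)n_s+1\le N/2$ sides, so $n_s\le n/2$.

By Stirling's formula, the number of $k$-angulations with $j\ge0$ faces is
$$
C_j=\frac1{(k-2)j+1}\binom{(k-1)j}{j}=\Theta\big(\beta^j(j+1)^{-3/2}\big)
$$
for some $\beta=\beta(k)$.
Each class therefore has probability $C_{n_1}\cdots C_{n_k}/C_n=\Omega(n^{-3k/2})$, and Proposition \ref{splitting} gives
$$
\tau_n\le O\big(n^{3/2}\log^{1/2}n\big)+\max_{j\le n/2}\tau_j,
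\qquad
\sigma_n\le O(\tau_n\log n)+\max_{j\le n/2}\sigma_j .
$$
Iterating, we find that
\begin{equation}\label{constants}
\tau_n=O\big(n^{3/2}\log^{1/2}n\big)
\qquad\text{and}\qquad
\sigma_n=O\big(n^{3/2}\log^{3/2}n\big).
\end{equation}
Since $\log C_n=O(n)$, the theorem follows from \eqref{flipForm} and \eqref{lsiMixing}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmType}]
The bound on $\trel$ is Lemma \ref{mainLemma}(i) combined with \eqref{flipForm}.
Every dissection is a subset of a triangulation, so there are at most $8^N$ dissections, and \eqref{gapMixing} gives the bound on $\tmix$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmTrees}]
We use a classical bijection.
Color the vertices of $\mathcal P_{2n+2}$ alternately black and white.
Every edge of a quadrangulation joins vertices of different colors, so each face has two opposite black vertices, which we join by a segment.
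These $n$ segments do not cross, and they connect the $n+1$ black vertices because adjacent faces share a black vertex.
They therefore form a non-crossing spanning tree.
The quadrangulation is recovered by joining each white vertex to all black vertices of the region in which the tree leaves it.
Both families have $\frac1{2n+1}\binom{3n}{n}$ members \cite{fn}, so this map is a bijection, and we identify the two.

Let $f$ be a function on trees, extended as in \eqref{flipForm}.
Since a hexagon has three quadrangulations,
$$
\dir(f)=\frac16\,\E\sum_{t'}\big(f(t)-f(t')\big)^2,
$$
where $t'$ runs over the other trees that are one flip away from $t$.
For an edge $s$ of $t$, let $\bar f(t,s)$ be the mean of $f$ over the non-crossing spanning trees containing $t-s$, and set
$$
\dir'(f)=\E\sum_{s\in t}\big(f(t)-\bar f(t,s)\big)^2 .
$$
As in \eqref{flipForm}, the exchange walk has Dirichlet form $\dir'(f)/n$ and non-negative eigenvalues.

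The quadrangulations of a hexagon with black vertices $a,b,c$ give the pairs of segments $\{ab,ac\}$, $\{ab,bc\}$, and $\{ac,bc\}$.
A flip from $t$ to $t'$ thus replaces a single edge $s$ by an edge $s'$.
Then $\bar f(t,s)=\bar f(t',s')$, and so
$$
\big(f(t)-f(t')\big)^2\le2\big(f(t)-\bar f(t,s)\big)^2+2\big(f(t')-\bar f(t',s')\big)^2 .
$$
At most four flips of $t$ remove a given edge $s$, one for each edge of the face containing $s$.
Summing gives $\dir(f)\le\frac83\dir'(f)$.
The result now follows from \eqref{constants} with $k=4$ and \eqref{lsiMixing}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmGlauber}]
The central face can now be large, so we record only part of it.
Let $N\ge6$, and fix three sides with at most $N/3$ sides between consecutive ones.
Record the edges of the central face whose arcs contain one of these three sides, and partition the dissections according to this record.
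Outside the recorded arcs, the boundary consists of at most three \emph{gaps}, each with at most $N/3$ sides.

A dissection has a given record exactly when it has the recorded edges and each of its other diagonals has both ends in one recorded arc or in one gap.
This is necessary because the arcs of the other edges of the central face lie in the gaps.
It is sufficient because the recorded edges and the chords closing the gaps bound a convex region that contains $o$ and that no such diagonal enters.
Hence, on each class, $d$ consists of the recorded diagonals and the following independent pieces:
\begin{itemize}
\item for each recorded arc or gap with $j\ge2$ sides, a dissection with law $\mu_{j+1,\lambda}$, where $j+1\le N/2+1\le2N/3$, and
\item for each gap with at least two sides, the chord closing it, which is present with probability $\lambda/(1+\lambda)$.
\end{itemize}
The constants $\tau$ and $\sigma$ are finite for pieces of the second kind and for $\mu_{j,\lambda}$ with $j<6$, because in these cases $\dir$ is a multiple of the Dirichlet form of an irreducible chain.

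By the Kirkman--Cayley formula (see \cite{ps}), the total weight of the dissections of $\mathcal P_N$ is
$$
Z_N=\sum_{n=1}^{N-2}\frac{\lambda^{n-1}}{n}\binom{N-3}{n-1}\binom{N+n-2}{n-1}.
$$
Stirling's formula applied to the largest term gives $\log Z_N=\gamma N+O(\log N)$ for some $\gamma=\gamma(\lambda)$.
Set $Z_2=1$.
A class has probability at least $\min(1,\lambda)^3\prod_s Z_{j_s+1}/Z_N$, where the $j_s$ are the lengths of its recorded arcs and gaps.
There are at most six of these, and they sum to $N$, so this probability is at least $N^{-O(1)}$.

Iterating Proposition \ref{splitting} as before gives $\tau(\mu_{N,\lambda})=O(N^{3/2}\log^{1/2}N)$ and then $\sigma(\mu_{N,\lambda})=O(N^{3/2}\log^{3/2}N)$.
The Glauber dynamics is an average of orthogonal projections, and its Dirichlet form is $2\dir(f)/\big((1+\lambda)N(N-3)\big)$.
Since $\log(1/\mu_*)=O(N)$, the theorem follows from \eqref{lsiMixing}.
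\end{proof}

\section{Dual Trees}

In this section, we code dissections by cyclic words in which the faces can be placed freely.
Fix a type $\kk$ and write $[n]=\{1,\dots,n\}$.

A \emph{labeled dissection} is a dissection whose faces are numbered by $[n]$ so that face $i$ has size $k_i$.
All dissections of type $\kk$ have the same number of labelings, so forgetting the labels of a uniform labeled dissection gives $\mu_\kk$.
The \emph{dual tree} of a labeled dissection has a node $a_i$ for face $i$, a leaf $x_j$ for each side, and an edge across each edge of the dissection.
As in \cite{ck,rr}, this is a bijection onto the plane trees whose leaves are $x_1,\dots,x_N$ in clockwise order and whose other nodes are the $a_i$, with degrees $k_i$.

\begin{defn}
Let $I\subseteq[n]$.
An \emph{$I$-word} is a cyclic arrangement of the letters $x_1,\dots,x_N$ and $a_i$, $i\in I$, in which $x_1,\dots,x_N$ appear in this cyclic order.
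An \emph{$I$-forest} is a cyclic sequence of rooted ordered trees whose nodes are these same letters, in which $a_i$ has $k_i-1$ children and the childless nodes are $x_1,\dots,x_N$ in cyclic order.
\end{defn}

Inserting the letters $a_i$ one at a time shows that there are $N(N+1)\cdots(N+|I|-1)$ $I$-words.
Counting nodes and edges shows that the number of trees in an $I$-forest is
\begin{equation}\label{numberOfTrees}
r_I=N-\sum_{i\in I}(k_i-2)=2+\sum_{i\notin I}(k_i-2).
\end{equation}
In particular, $r_I\ge k_i$ whenever $i\notin I$.
The \emph{listing} of a rooted ordered tree is its root followed by the listings of the subtrees at its children, in order.

\begin{prop}\label{cycleLemma}
Concatenating the listings of the trees is a bijection from $I$-forests to $I$-words.
\end{prop}

\begin{proof}
Give each $x_j$ the weight $-1$ and each $a_i$ the weight $k_i-2$.
By the usual {\L}ukasiewicz coding, a string is the listing of a tree exactly when it has weight $-1$ and all of its proper prefixes have non-negative weight, and the tree is then unique.
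Repeat an $I$-word periodically in both directions.
The partial sums of the weights decrease by at most one at each step, and by $r_I>0$ over a period.
There is therefore exactly one way to cut this sequence into listings, namely at the first visit to each integer.
These cuts are periodic, and so they define the unique $I$-forest with the given word.
\end{proof}

From now on, we identify words with their forests.
Let $\W$ be the set of $[n]$-words and $\W_i$ the set of $([n]\setminus\{i\})$-words.
A word $w\in\W$ has two trees.
Joining their roots by an edge gives a dual tree, and we write $d(w)$ for the corresponding labeled dissection.
A word $u\in\W_i$ has $k_i$ trees.
Joining their roots to a new node $a_i$ also gives a dual tree, and we write $d(u)$ for its labeled dissection.

\begin{prop}\label{coding}
The map $u\mapsto d(u)$ is a bijection from $\W_i$ to the labeled dissections, and the map $w\mapsto d(w)$ on $\W$ takes each labeled dissection as a value exactly $m$ times.
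In particular, there are $N(N+1)\cdots(N+n-2)$ labeled dissections.
\end{prop}

\begin{proof}
The first construction is undone by deleting $a_i$ from the dual tree.
The preimages under the second are obtained by deleting one of the $m$ edges of the dual tree and rooting the two parts at its ends.
\end{proof}

This coding is related to the correspondence between degrees and paths in \cite{rr}.
The faces at $v_j$ are the inner nodes of the path from $x_{j-1}$ to $x_j$ in the dual tree.
The letters of $w\in\W$ between $x_{j-1}$ and $x_j$ are the faces that this path enters while moving away from the deleted edge, so their number is a one-sided degree of $v_j$.
For $k$-angulations, Proposition \ref{coding} says that every sequence of $N$ non-negative integers with sum $n$ is the sequence of one-sided degrees of exactly one $k$-angulation with a marked edge.

\section{Spines}

In this section, we show that inserting a letter in a word changes the dissection by a sequence of flips, and we bound the length of that sequence.

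A word $u\in\W_i$ has $m$ letters.
If $y$ is one of them, let $u^y\in\W$ be the word obtained by inserting $a_i$ immediately before $y$.
For each $i$, the map $(u,y)\mapsto u^y$ is a bijection onto $\W$.
The \emph{spine} of $y$ is the path in the forest $u$ from a root to $y$, and the \emph{depth} $h(u,y)$ is its number of edges.
Note that $h(u,y)\le n-1$.

\begin{prop}\label{insertion}
Let $u\in\W_i$.
\begin{enumerate}[label=(\roman*)]
\item If $y$ is a root of $u$, then $d(u^y)=d(u)$.
\item Let $j\ne i$, and let $\bar u_j$ be obtained from $u$ by replacing $a_j$ with a letter $b$ that stands for a face of size $k_i+k_j-2$.
Thus $\bar u_j$ is a word on all faces of the type in which faces $i$ and $j$ are merged.
If $y$ is $a_j$ or a child of $a_j$ in $u$, then faces $i$ and $j$ of $d(u^y)$ share a diagonal, and erasing it gives $d(\bar u_j)$.
\end{enumerate}
\end{prop}

\begin{proof}
For (i), let $A_1,\dots,A_{k_i}$ be the listings of the trees of $u$, starting from the one rooted at $y$.
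The two trees of $u^y$ are $a_iA_1\cdots A_{k_i-1}$ and $A_{k_i}$.
Joining their roots gives the dual tree of $d(u)$.

For (ii), let $q=k_i+k_j-3$, and let $bB_1\cdots B_q$ be the listing of the subtree at $b$ in $\bar u_j$, where each $B_s$ is a listing.
No listing is a proper prefix of another, so $B_1,\dots,B_{k_j-1}$ are also the listings of the subtrees at the children of $a_j$ in $u$.
If $y$ is the $s$th child of $a_j$, then $u^y$ is obtained from $\bar u_j$ by replacing $bB_1\cdots B_q$ with
$$
a_j\,B_1\cdots B_{s-1}\,\big(a_i\,B_s\cdots B_{s+k_i-2}\big)\,B_{s+k_i-1}\cdots B_q .
$$
If $y=a_j$, the replacement is
$$
a_i\,\big(a_j\,B_1\cdots B_{k_j-1}\big)\,B_{k_j}\cdots B_q .
$$
Each of these strings is the listing of a tree in which the part in parentheses is the subtree at a child of the root.
In both cases $a_i$ and $a_j$ are adjacent, and contracting the edge between them gives back the subtree at $b$.
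Contracting an edge of the dual tree erases the corresponding diagonal.
\end{proof}

For example, take $\kk=(3,3,3)$, $i=3$, and $u=a_1x_1a_2x_2x_3x_4x_5$.
The spine of $x_3$ is $a_1,a_2,x_3$.
Inserting $a_3$ before each of these letters in turn gives the triangulations $\{v_1v_4,v_2v_4\}$, $\{v_2v_4,v_2v_5\}$, and $\{v_2v_5,v_3v_5\}$ of the pentagon.

Given a function $f$ on sets of diagonals, define
$$
R_i(u)=\sum_z\sum_e\big(f(d(u^z))-f(d(u^z)-e)\big)^2,\qquad u\in\W_i,
$$
where $z$ runs over the letters of $u$ and $e$ over the diagonals of $d(u^z)$ that bound face $i$.
Every diagonal bounds two faces.
So if $u$ is uniform in $\W_i$ in the $i$th term, Proposition \ref{coding} gives
\begin{equation}\label{totalEnergy}
\sum_{i=1}^n\E R_i(u)=2m\,\dir(f)\le4N\,\dir(f),
\end{equation}
where $\dir$ is taken under $\mu_\kk$.

\begin{prop}\label{pathBound}
For every $u\in\W_i$ and every letter $y$ of $u$,
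$$
\big(f(d(u^y))-f(d(u))\big)^2\le2\,h(u,y)\,R_i(u).
$$
\end{prop}

\begin{proof}
Let $y_0,\dots,y_h=y$ be the spine of $y$, and set $d_s=d(u^{y_s})$.
By Proposition \ref{insertion}, we have $d_0=d(u)$, and erasing the diagonal between the faces $a_i$ and $y_{s-1}$ turns both $d_{s-1}$ and $d_s$ into the same dissection $c_s$.
Hence
$$
f(d(u^y))-f(d(u))=\sum_{s=1}^h\big(f(d_s)-f(c_s)\big)-\sum_{s=1}^h\big(f(d_{s-1})-f(c_s)\big).
$$
The squares of these $2h$ differences are distinct terms of $R_i(u)$.
Indeed, when $d_s$ appears twice, the erased diagonals separate face $i$ from two different faces.
The claim follows from the Cauchy--Schwarz inequality.
\end{proof}

To bound the depth, we remove the spine and look at the subtrees that hang from it.
Arguments of this kind for trees with prescribed degrees can be found in \cite{abhk}.

\begin{prop}\label{depth}
Let $u$ be uniform in $\W_i$.
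Let $y$ be either an independent uniform letter or a fixed letter $a_j$ with $j\ne i$.
Then, for every real $H\ge0$,
$$
\prob\big(h(u,y)>H\big)\le\exp\big(-H^2/(4N)\big).
$$
\end{prop}

\begin{proof}
Fix an integer $h\ge0$.
Condition on the event that $h(u,y)\ge h$, that the first $h$ nodes of the spine are $a_{j_1},\dots,a_{j_h}$, and that the spine leaves $a_{j_t}$ through its $s_t$th child for each $t$.
Let $I=[n]\setminus\{i,j_1,\dots,j_h\}$.
Deleting these $h$ nodes leaves an $I$-forest with the marked node $y$.

Every $I$-forest with a marked node arises from exactly one pair $(u,y)$ with the given initial spine.
To recover $u$, make $a_{j_h}$ the parent of $k_{j_h}-1$ consecutive roots, with the tree containing $y$ in position $s_h$, and then restore $a_{j_{h-1}},\dots,a_{j_1}$ in the same manner.
By \eqref{numberOfTrees}, there are enough trees at every stage.
Moreover, $h(u,y)=h$ exactly when $y$ is a root of the $I$-forest.

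If $y$ is a uniform letter, the marked $I$-forest is conditionally uniform, so $y$ is a root with probability $r_I/(N+|I|)$.
If $y=a_j$, the $I$-forest is conditionally uniform.
Its word can then be generated by inserting $a_j$ before a uniform letter of a uniform $(I\setminus\{j\})$-word.
When that letter is a root, $a_j$ becomes the parent of $k_j-1$ consecutive roots and is itself a root.
This happens with probability $r_{I\setminus\{j\}}/(N+|I|-1)$.

By \eqref{numberOfTrees}, both probabilities are at least $(h+1)/(2N)$.
Thus $\prob(h(u,y)=h\mid h(u,y)\ge h)\ge(h+1)/(2N)$ whenever the condition has positive probability, and
$$
\prob\big(h(u,y)>H\big)\le\exp\Big(-\sum_{h=0}^{\lfloor H\rfloor}\frac{h+1}{2N}\Big)\le\exp\big(-H^2/(4N)\big).
$$
\end{proof}

\section{Variance Estimates}

In this section, we prove Lemma \ref{mainLemma}.
We first analyze the chain on $\W$ that moves one letter to a uniform position, using path coupling \cite{bd}.

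Equip $\W$ with the uniform measure.
For a function $\psi$ on $\W$ and $i\in[n]$, define
$$
Q_i\psi(u^y)=\frac1m\sum_z\psi(u^z),\qquad u\in\W_i .
$$
This is the conditional expectation given the word with $a_i$ deleted, so $Q_i$ is an orthogonal projection.

\begin{prop}\label{wordChain}
Let $G$ be a function on $\W$ with mean zero.
There is a function $\psi$ such that the differences $\delta_i=\psi-Q_i\psi$ satisfy
$$
\sum_{i=1}^n\delta_i=G,
\qquad
\sum_{i=1}^n\E\delta_i^2\le2\,\E G^2,
\qquad
\|\delta_i\|_\infty\le2(\max G-\min G).
$$
\end{prop}

\begin{proof}
Call two words \emph{close} if they agree after the deletion of some letter $a_j$.
Let $\Lip\psi$ be the maximum of $|\psi(w)-\psi(w')|$ over close pairs.
Moving $a_1,\dots,a_n$ in turn to the position just before $x_1$ takes every word to the same word.
Hence only constant functions have $\Lip\psi=0$.

Suppose that $w$ and $w'$ agree after the deletion of $a_j$.
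Then $Q_j\psi(w)=Q_j\psi(w')$.
For $i\ne j$, move $a_i$ to the position just before a letter $y$ in both words.
If $y\ne a_j$, the results still agree after the deletion of $a_j$.
If $y=a_j$, they agree after the deletion of both $a_i$ and $a_j$.
They are then both close to a word that has $a_i$ placed as in the first and $a_j$ placed as in the second, relative to the other letters.
Averaging over the $m$ choices of $y$ gives $|Q_i\psi(w)-Q_i\psi(w')|\le(1+1/m)\Lip\psi$.
The operator $Q=\frac1n\sum_iQ_i$ therefore satisfies
\begin{equation}\label{contraction}
\Lip(Q\psi)\le\frac{n-1}{n}\Big(1+\frac1m\Big)\Lip\psi=\Big(1-\frac{N}{mn}\Big)\Lip\psi\le\Big(1-\frac1{2n}\Big)\Lip\psi .
\end{equation}

Applying \eqref{contraction} to eigenfunctions shows that, on functions of mean zero, the eigenvalues of the self-adjoint operator $Q$ are at most $1-1/(2n)$.
So there is a function $\psi$ of mean zero with $n(\psi-Q\psi)=G$ and $\E(\psi G)\le2\,\E G^2$.
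This gives the first two claims, since $\sum_i\E\delta_i^2=\sum_i\E(\psi\delta_i)=\E(\psi G)$.
Finally, \eqref{contraction} and the identity $\psi=Q\psi+G/n$ imply that $\Lip\psi\le2\Lip G$.
The third claim follows because $\|\delta_i\|_\infty\le\Lip\psi$.
\end{proof}

We now transfer this result to dissections.

\begin{prop}\label{covariance}
Under $\mu_\kk$, for all functions $f,g$ and every $H\ge0$,
$$
\Cov(f,g)^2\le16N\,\dir(f)\Big(H\Var g+8N^2\exp\big(-H^2/(4N)\big)\,\|g\|_\infty^2\Big).
$$
If $H\ge n$, the second term in the parentheses can be omitted.
\end{prop}

\begin{proof}
Apply Proposition \ref{wordChain} to $G(w)=g(d(w))-\E g$.
In the $i$th term of each sum below, $u$ is uniform in $\W_i$ and $y$ is an independent uniform letter, so that $u^y$ is uniform in $\W$.
Since $\delta_i(u^y)$ has mean zero given $u$,
$$
\Cov(f,g)=\sum_i\E\big[f(d(u^y))\,\delta_i(u^y)\big]=\sum_i\E\Big[\big(f(d(u^y))-f(d(u))\big)\,\delta_i(u^y)\Big].
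$$
Proposition \ref{pathBound}, the Cauchy--Schwarz inequality, and \eqref{totalEnergy} give
$$
\Cov(f,g)^2\le\Big(2\sum_i\E R_i(u)\Big)\sum_i\E\big[h(u,y)\,\delta_i(u^y)^2\big]\le8N\,\dir(f)\sum_i\E\big[h(u,y)\,\delta_i(u^y)^2\big].
$$
The part of the last sum on which $h(u,y)\le H$ is at most $2H\Var g$.
The remaining part vanishes if $H\ge n$.
In general we have $h(u,y)\le n$ and $|\delta_i|\le4\|g\|_\infty$, so by Proposition \ref{depth} it is at most $16n^2\exp(-H^2/(4N))\|g\|_\infty^2$.
\end{proof}

For weighted dissections, we must also control the fluctuations of the type.
Sample $d$ from $\mu_{N,\lambda}$, number its faces uniformly at random, and let $\kk$ be the resulting sequence of sizes.
Given $\kk$, the law of $d$ is $\mu_\kk$.
Thus $\dir(f)=\E\,\dir_\kk(f)$, where $\dir_\kk$ denotes the form under $\mu_\kk$.

\begin{prop}\label{typeVariance}
Under $\mu_{N,\lambda}$, the function $F(\kk)=\E(f\mid\kk)$ satisfies $\Var F\le40N^{3/2}\,\dir(f)$.
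\end{prop}

\begin{proof}
Identify $\kk$ with the set $S\subseteq\{1,\dots,N-3\}$ of the first $n-1$ partial sums of the numbers $k_i-2$.
Removing the $i$th element of $S$ gives the type $\kk^i$ in which faces $i$ and $i+1$ are merged.
By Proposition \ref{coding}, the probability of $\kk$ is proportional to $\lambda^{n-1}N(N+1)\cdots(N+n-2)/n!$.
This law is reversible for the continuous-time chain that removes each element of $S$ at rate $1$ and adds each missing element at rate $\lambda(N+n-1)/(n+1)$.
Note that the latter rate decreases with $n=|S|+1$.

Call two sets \emph{neighbors} if they have the form $(S,S\cup\{s\})$ or $(S\cup\{s\},S\cup\{t\})$.
We couple two copies of the chain started from neighbors as follows.
\begin{itemize}
\item For a pair of the first form, removing $s$ from the larger set or adding it to the smaller one makes the copies meet.
All other moves are made together, except that the smaller set also makes additions alone at its excess rate.
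Such an addition produces a pair of the second form.
\item For a pair of the second form, we match the removal of $s$ with the removal of $t$, and the addition of $t$ with the addition of $s$.
Either makes the copies meet.
All other moves are made together.
\end{itemize}
The copies remain neighbors until they meet, which they do at rate at least $1$.
Running the chain for time $T$ therefore multiplies the largest difference of a function across neighbors by at most $\exp(-T)$.
As in Proposition \ref{wordChain}, the spectral gap is at least $1$, which means that
\begin{equation}\label{typeGap}
\Var F\le\E\sum_{i=1}^{n-1}\big(F(\kk)-F(\kk^i)\big)^2 .
\end{equation}

Now fix $\kk$ and $i<n$, put $j=i+1$, and let $u$ be uniform in $\W_i$.
By Proposition \ref{coding}, $d(u)$ has law $\mu_\kk$ and $d(\bar u_j)$ has law $\mu_{\kk^i}$.
By Proposition \ref{insertion}(ii), the square of $f(d(u^{a_j}))-f(d(\bar u_j))$ is a term of $R_i(u)$.
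Together with Proposition \ref{pathBound}, this gives
$$
\big(f(d(u))-f(d(\bar u_j))\big)^2\le\big(4h(u,a_j)+2\big)R_i(u).
$$
Integrating the bound in Proposition \ref{depth} shows that $\E h(u,a_j)\le\sqrt{\pi N}$.
By the Cauchy--Schwarz inequality,
$$
\big(F(\kk)-F(\kk^i)\big)^2\le\big(4\sqrt{\pi N}+2\big)\,\E R_i(u)\le10\sqrt N\,\E R_i(u).
$$
By \eqref{totalEnergy}, the sum over $i$ is at most $40N^{3/2}\dir_\kk(f)$.
Substituting this in \eqref{typeGap} proves the claim.
\end{proof}

These two propositions give the estimates of Section 2.

\begin{proof}[Proof of Lemma \ref{mainLemma}]
For (i), take $g=f$ and $H=n$ in Proposition \ref{covariance}.

For (ii), let $g=\E(f\mid\A)-\E f$ on the support, let $g=0$ elsewhere, and write $V=\Var g$.
Then $\Cov(f,g)=V$ and $\|g\|_\infty^2\le V/p$.
Choose $H=\sqrt{4N\log(N^2/p)}$, so that
$$
8N^2\exp\big(-H^2/(4N)\big)\,\|g\|_\infty^2\le8V .
$$
Under $\mu_\kk$, Proposition \ref{covariance} gives $V^2\le16N\,\dir(f)\,(H+8)V$.
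Hence $V\le16N(H+8)\,\dir(f)$, which is a bound of the required form.

Under $\mu_{N,\lambda}$, we condition on the type and write $V=\E\Cov(f,g\mid\kk)+\Cov(F,g)$.
By Proposition \ref{covariance}, the Cauchy--Schwarz inequality, and the bound $\E\Var(g\mid\kk)\le V$,
$$
\E\Cov(f,g\mid\kk)\le\E\sqrt{16N\,\dir_\kk(f)\big(H\Var(g\mid\kk)+8V\big)}\le\sqrt{16N(H+8)\,\dir(f)\,V}.
$$
By Proposition \ref{typeVariance}, $\Cov(F,g)\le\sqrt{40N^{3/2}\,\dir(f)\,V}$.
Adding these bounds and squaring, we obtain
$$
V\le\big(32N(H+8)+80N^{3/2}\big)\,\dir(f).
$$
This is at most $MN^{3/2}\sqrt{\log(N/p)}\,\dir(f)$ for an absolute constant $M$.
\end{proof}

\end{document}
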